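\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thm-restate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[lem]{Definition}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\kbb}{\Bbbk}
\newcommand{\Rbf}{\mathbf{R}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\spn}{span}
\newcommand{\runin}[1]{\par\medskip\noindent\textbf{#1.}\ }
\newcommand{\step}[1]{\par\medskip\noindent\emph{#1}\ }

\title[Generic indecomposability via presentations]
{Generic Indecomposability Can Be Read Off a Presentation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Persistence modules with two or more parameters are compared metrically through
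interleavings and analyzed algebraically through direct sum decompositions.
Bauer and Scoccola showed that, among finitely presentable modules, the
indecomposables are dense, and that being indecomposable up to a nearly trivial
summand is an open condition. We give short, self-contained proofs of both
theorems, for any number of parameters $n\geq 2$ and over any field. For density,
we write down a presentation of the approximating module, on which every
endomorphism is visibly a scalar plus a nilpotent. For openness, we observe that
a small interleaving induces a homomorphism of endomorphism rings. As a
consequence, both theorems also hold for the presentation distances of Bjerkevik
and Lesnick.
\end{abstract}

\maketitle

\section{Introduction}

A finitely presentable persistence module is a finite direct sum of
indecomposables. With one parameter, the summands form the barcode, and the
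\emph{isometry theorem} says that they vary continuously with the module when
modules are compared in the \emph{interleaving distance} $d_I$ \cite{Les15}. With
several parameters the situation is the opposite: Bauer and Scoccola \cite{BS25}
proved that an arbitrarily small perturbation can fuse all the summands into one.

Their proof discretizes the module on a grid, decomposes it, and tacks the summands
together two at a time. Each tacking operation refines the grid, creates a thin
corner in both summands, inserts a fixed representation of a $5\times 5$ grid at
each corner, routes two antennas through $\Rbf^n$, and joins them with a third copy
of that representation. A gluing theorem for functors on posets is used to check
that each step gives an indecomposable module. In this paper we replace this
procedure by a single modification of a presentation.

\runin{Contributions}
Fix a field $\kbb$. We write $\mathcal M_n$ for the set of isomorphism classes of
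finitely presentable $n$-parameter persistence modules over $\kbb$, with the
topology induced by $d_I$. Definitions are in Section~\ref{sec:background}. We
reprove the two main theorems of \cite{BS25}, the first in a slightly more precise
form.

\begin{restatable}{theoremx}{thmdense}\label{thm:dense}
Let $n\geq 2$ and $\epsilon>0$. Every $M\in\mathcal M_n$ is $\epsilon$-interleaved
with an indecomposable $N\in\mathcal M_n$. If $M$ has a presentation with $m\geq 1$
generators and $\ell$ relations, then $N$ can be chosen to have one with $3m$
generators and $\ell+2m+1$ relations.
\end{restatable}

Following \cite{BS25}, call a module \emph{$\epsilon$-indecomposable} if it is
isomorphic to $A\oplus C$, where $A$ is indecomposable and, for some
$0\leq t<\epsilon$, all the structure morphisms $C(x)\to C(x+t)$ vanish.

\begin{restatable}{theoremx}{thmopen}\label{thm:open}
Let $n\geq 1$ and $\epsilon>0$. Every $\epsilon$-indecomposable $M\in\mathcal M_n$
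has a neighborhood in $\mathcal M_n$ consisting of $\epsilon$-indecomposable modules.
\end{restatable}

Together they give the genericity statement of \cite{BS25}.

\begin{restatable}{cor}{corgeneric}\label{cor:generic}
For $n\geq 2$ and $\epsilon>0$, the subset of $\epsilon$-indecomposable modules is
open and dense in $\mathcal M_n$.
\end{restatable}

Bauer and Scoccola expected their main results to remain true for the
$p$-presentation distances of \cite{BL21}. For the three statements above, this
follows from our construction with almost no extra work.

\begin{restatable}{cor}{corpres}\label{cor:presentation}
Let $n\geq 2$, $\epsilon>0$, and $p\in[1,\infty]$. In the topology on $\mathcal M_n$
induced by the $p$-presentation distance, the indecomposables are dense, and the
$\epsilon$-indecomposables are open and dense.
\end{restatable}

\runin{Discussion}
The proofs of Theorems~\ref{thm:dense} and~\ref{thm:open} use only linear algebra.
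They involve no grids, no gluing, and no uniqueness theorem for decompositions, and
the proof of Theorem~\ref{thm:dense} never decomposes $M$. The only earlier proofs
we know of are those in \cite{BS25}. We refer to that paper for further
consequences of the two theorems, and to \cite{BGS26} for a complete metric space in
which to interpret genericity.

Several ingredients have precedents. The idea of joining distant parts of a module
by long, thin pieces is from \cite{BS25}, and our generators $h_i$ play the role of
the antennas there. Buchet and Escolar \cite{BE20} control endomorphisms by first
making summands incomparable and then tying them together with a diagonal map; see
also \cite{Moo20}. Our relation $h_1+\dots+h_m$ is an instance of that device.
Presentations with distinct degrees, and perturbations achieving this, are used by
Dey and Xin \cite{DX22} to compute decompositions. Hypergraph criteria for
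indecomposability, in the spirit of Lemma~\ref{lem:linking}, appear for modules over
finite dimensional algebras in \cite{BHT09}.

Like the original proof of Theorem~\ref{thm:open} and the closure theorem of
\cite{Les15}, our proof of openness starts from the fact that a finitely presentable
module does not change just above the degrees of its presentation. In \cite{BS25}
this is used to split $M$ off a discretization of a nearby module. We use it instead
to transport endomorphisms. Composites of interleaving morphisms with projections
onto summands also occur in the work of Bjerkevik \cite{Bje25}.

\runin{Structure of the paper}
Section~\ref{sec:background} fixes notation. Theorem~\ref{thm:dense} is proved in
Section~\ref{sec:dense}, Theorem~\ref{thm:open} in Section~\ref{sec:open}, and the two
corollaries in Section~\ref{sec:consequences}. Appendix~\ref{sec:appendix} contains
the proof of one standard lemma.

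\section{Background}\label{sec:background}

We order $\Rbf^n$ coordinatewise. For $x\in\Rbf^n$ and a real number $t$, we write
$x+t$ for $x+(t,\dots,t)$. A \emph{module} is a functor from the poset $\Rbf^n$ to
finite dimensional $\kbb$-vector spaces.

\runin{Presentations}
A \emph{presentation} consists of a finite set $G$ of \emph{generators} and a finite
family $R$ of \emph{relations}, each with a \emph{degree} $|\cdot|\in\Rbf^n$. A
relation $r$ is a non-zero vector in the space $\kbb^G$ with basis $G$. It
\emph{involves} the generators at which it has a non-zero coefficient, and we require
$|g|\leq|r|$ for each such generator $g$. Put
\[
  F(x)=\spn\{g\in G:|g|\leq x\},\qquad K(x)=\spn\{r\in R:|r|\leq x\}.
\]
The module $\langle G\mid R\rangle$ has value $F(x)/K(x)$ at $x$, with structure
morphisms induced by inclusions. The \emph{finitely presentable} modules are those
isomorphic to one of this form. We also write $g$ for the class of a generator $g$ in
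any degree $x\geq|g|$. Morphisms have the usual description:
\begin{equation}\label{eq:universal}
  \parbox{0.82\textwidth}{a morphism $\langle G\mid R\rangle\to X$ is the same as a
  choice of an element of $X(|g|)$ for every $g\in G$, such that every $r\in R$ is
  satisfied in $X(|r|)$.}
\end{equation}

\runin{Interleavings}
For $t\geq 0$, a \emph{$t$-morphism} $M\to N$ is a natural family of linear maps
$M(x)\to N(x+t)$, that is, a morphism from $M$ to the shifted module
$x\mapsto N(x+t)$. An $s$-morphism and a $t$-morphism compose to an
$(s+t)$-morphism. The structure morphisms of any module form a $t$-morphism $\eta_t$
from the module to itself. We have $\eta_s\eta_t=\eta_{s+t}$ and, by naturality,
$\eta_tf=f\eta_t$ for every $s$-morphism $f$.

A \emph{$\delta$-interleaving} is a pair of $\delta$-morphisms $f\colon M\to N$ and
$f'\colon N\to M$ with $f'f=\eta_{2\delta}$ and $ff'=\eta_{2\delta}$. The distance
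$d_I(M,N)$ is the infimum of the $\delta$ for which one exists. Composing with $\eta$
shows that one exists for every $\delta>d_I(M,N)$.

\runin{Decompositions}
A module is \emph{indecomposable} if it is non-zero and is not a direct sum of two
non-zero modules. The following standard lemma is needed only for
Theorem~\ref{thm:open}.

\begin{restatable}{lem}{lemfitting}\label{lem:fitting}
A finitely presentable module $M$ is a finite direct sum of indecomposables. Every
endomorphism of an indecomposable summand of $M$ is nilpotent or invertible.
\end{restatable}

\section{Every module is close to an indecomposable}\label{sec:dense}

Theorem~\ref{thm:dense} rests on a criterion for indecomposability that can be checked
by comparing degrees. We state it and deduce the theorem in Section~\ref{sec:proof-A},
and we prove it in Section~\ref{sec:linking}.

\subsection{Proof of Theorem~\ref{thm:dense}}\label{sec:proof-A}

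\begin{dfn}
A relation $r$ of a presentation is a \emph{link} if
\begin{enumerate}
\item[(L1)] the generators involved in $r$ have pairwise incomparable degrees, and
\item[(L2)] no other relation of degree $\leq|r|$ involves any of these generators.
\end{enumerate}
A presentation is \emph{linked} if its generators have pairwise distinct degrees and
form a connected graph, where two generators are adjacent if some link involves both.
\end{dfn}

\begin{restatable}[Linking Lemma]{lem}{lemlinking}\label{lem:linking}
If a non-zero module $N$ has a linked presentation, then every endomorphism of $N$ is
a scalar plus a nilpotent, and $N$ is indecomposable.
\end{restatable}

The plan is to give each generator $g_i$ of $M$ a nearby duplicate $g_i'$, and to link
the two to a short-lived generator $h_i$ placed far below them. One more relation,
placed far to the right, links all the $h_i$ to each other.

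\thmdense*
\begin{proof}
Let $M=\langle g_1,\dots,g_m\mid R\rangle$ with $m\geq1$; the zero module has such a
presentation too. Write the degree of $g_i$ as $a_i=(x_i,y_i,z_i)$, where
$x_i,y_i\in\Rbf$ and $z_i\in\Rbf^{n-2}$. Let $\bar x$ be the maximum of the $x_i$, and
let $\bar z$ be the coordinatewise maximum of the $z_i$.

\step{Define $N$.}
Choose $3m$ distinct real numbers $\alpha_i,\beta_i,\gamma_i$ with
\[
  x_i-\epsilon<\alpha_i<\beta_i<\gamma_i<x_i ,
\]
and renumber so that $\gamma_1<\dots<\gamma_m$. Then choose real numbers
$b,b_1,\dots,b_m$ with
\[
  \min_i y_i-\epsilon>b>b_1>\dots>b_m>b-\epsilon .
\]
Let $N$ be presented by the relations in $R$, in their original degrees, together with
the following generators and relations, for $1\leq i\leq m$:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l}
\text{generator}&\text{degree}\\\hline
g_i &(\alpha_i,\,y_i,\,z_i)\\
g_i'&(\beta_i,\,y_i-\epsilon,\,z_i)\\
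h_i &(\gamma_i,\,b_i,\,z_i)
\end{array}
\qquad\qquad
\begin{array}{l|l}
\text{relation}&\text{degree}\\\hline
\rho_i=g_i'-g_i-h_i&(\gamma_i,\,y_i,\,z_i)\\
\sigma_i=h_i       &(x_i,\,b,\,z_i)\\
\tau=h_1+\dots+h_m &(\bar x,\,b_1,\,\bar z)
\end{array}
\]
From here on, $|\cdot|$ refers to this presentation. The degree of each relation is at
least that of the generators it involves; for the relations in $R$ this holds because
$|g_i|\leq a_i$. The numbers of generators and relations are as claimed.

\step{The module $N$ is indecomposable.}
The degrees of the generators have distinct first coordinates. Along each of the lists
$g_i,g_i',h_i$ and $h_1,\dots,h_m$, the first coordinate strictly increases and the
second strictly decreases. So $\rho_i$ and $\tau$ satisfy (L1). They also satisfy (L2):
\begin{itemize}
\item The other relations that share a generator with $\rho_i$ are $\sigma_i$, $\tau$,
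and the relations in $R$ that involve $g_i$. Their degrees have first coordinate at
least $x_i$, and $x_i>\gamma_i$.
\item The other relations that share a generator with $\tau$ are the $\rho_i$ and the
$\sigma_i$. Their degrees have second coordinate at least $b$, and $b>b_1$.
\end{itemize}
The links $\rho_1,\dots,\rho_m,\tau$ connect all the generators, so the presentation is
linked. No relation involving $g_1$ has degree $\leq|g_1|$, so $N\neq0$. By
Lemma~\ref{lem:linking}, $N$ is indecomposable.

\step{The modules $M$ and $N$ are $\epsilon$-interleaved.}
Since $|g_i|\leq a_i$, the assignment $g_i\mapsto g_i$ defines a morphism
$\iota\colon M\to N$, by \eqref{eq:universal}. Since $a_i\leq|g_i|+\epsilon$ and
$a_i\leq|g_i'|+\epsilon$, the assignment
\[
  g_i\mapsto g_i,\qquad g_i'\mapsto g_i,\qquad h_i\mapsto0
\]
defines an $\epsilon$-morphism $\pi\colon N\to M$. Indeed, it respects $R$ and sends
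$\rho_i$, $\sigma_i$, and $\tau$ to zero.

Clearly $\pi\iota=\eta_\epsilon$, and $\iota\pi$ agrees with $\eta_\epsilon$ on each
$g_i$. The two also agree on $h_i$, because $|\sigma_i|\leq|h_i|+\epsilon$ gives
$h_i=0$ in $N(|h_i|+\epsilon)$. They agree on $g_i'$, because
$|\rho_i|,|\sigma_i|\leq a_i\leq|g_i'|+\epsilon$ gives $g_i'=g_i$ in
$N(|g_i'|+\epsilon)$. Thus $\iota\pi=\eta_\epsilon$, and $(\eta_\epsilon\iota,\pi)$ is
an $\epsilon$-interleaving.
\end{proof}

\subsection{Proof of the Linking Lemma}\label{sec:linking}

\lemlinking*
\begin{proof}
Let $N=\langle G\mid R\rangle$ be the linked presentation, and let $u\in\End(N)$. For
each $g\in G$, choose a representative $Ug\in F(|g|)$ of $u(g)\in N(|g|)$. This defines
a linear operator $U$ on $\kbb^G$. It preserves each $F(x)$ and, by naturality of $u$,
induces $u$ on $F(x)/K(x)$. In particular, it preserves each $K(x)$. Since the
generators have distinct degrees, $U$ is triangular:
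\[
  Ug=\lambda_g\,g+(\text{a combination of generators of degree strictly below }|g|),
  \qquad\lambda_g\in\kbb .
\]

Let $r=\sum_{g\in S}c_g\,g$ be a link, with all $c_g\neq0$, and let
$P\colon\kbb^G\to\kbb^S$ be the coordinate projection. By (L1),
\[
  PUr=\sum_{g\in S}\lambda_gc_g\,g .
\]
On the other hand, $Ur\in K(|r|)$, and $P$ maps $K(|r|)$ into $\kbb r$ by (L2). So
$PUr$ is a multiple of $r$, which means that $\lambda_g$ is constant on $S$. By
connectedness, all the $\lambda_g$ equal a single scalar $\lambda$. Then $U-\lambda$ is
strictly triangular, so $u-\lambda$ is nilpotent.

If $N=A\oplus B$ and $u$ is the projection onto $A$, then $u-\lambda$ acts as
$1-\lambda$ on $A$ and as $-\lambda$ on $B$. One of these scalars is non-zero, so $A=0$
or $B=0$.
\end{proof}

\section{Near indecomposability survives small perturbations}\label{sec:open}

Theorem~\ref{thm:open} follows from one lemma, which carries the endomorphisms of a
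nearby module back to $M$.

\begin{lem}\label{lem:transfer}
Let $M$ be finitely presentable. For every sufficiently small $\delta>0$ and every
module $N$ that is $\delta$-interleaved with $M$, there is a unital ring homomorphism
$\Phi\colon\End(N)\to\End(M)$ such that, for all $t\geq0$ and $u\in\End(N)$,
\[
  \eta_t\,\Phi(u)=0\quad\Longrightarrow\quad\eta_{t+4\delta}\,u=0 .
\]
\end{lem}
\begin{proof}
Let $D$ be the finite set of degrees in a presentation of $M$, and let $4\delta$ be
smaller than every positive difference between coordinates of points of $D$. For
$0\leq s\leq4\delta$ and $a,a'\in D$, we have $a'\leq a+s$ if and only if $a'\leq a$.
So $\eta_s\colon M(a)\to M(a+s)$ is bijective for every $a\in D$. By
\eqref{eq:universal}, it follows that
\begin{equation}\label{eq:divide}
  \text{for $0\leq s\leq 4\delta$, each $s$-morphism $M\to M$ equals $\eta_sw$ for a
  unique $w\in\End(M)$.}
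\end{equation}

Given a $\delta$-interleaving $f\colon M\to N$, $f'\colon N\to M$, we can therefore
define $\Phi$ by
\[
  \eta_{2\delta}\,\Phi(u)=f'uf .
\]
By the uniqueness in \eqref{eq:divide}, $\Phi$ is additive and unital. For the same
reason it is multiplicative, since
\[
  \eta_{4\delta}\,\Phi(u)\Phi(v)=f'u\,(ff')\,vf=\eta_{2\delta}\,f'uvf
  =\eta_{4\delta}\,\Phi(uv).
\]
The implication follows from
$\eta_{t+4\delta}\,u=\eta_t\,(ff')\,u\,(ff')=f\,\eta_{t+2\delta}\,\Phi(u)\,f'$.
\end{proof}

\thmopen*
\begin{proof}
Write $M=A\oplus C$, with $A$ indecomposable and $\eta_t=0$ on $C$ for some
$0\leq t<\epsilon$. Choose $\delta>0$ as in Lemma~\ref{lem:transfer}, small enough that
$t+4\delta<\epsilon$. Let $N\in\mathcal M_n$ satisfy $d_I(M,N)<\delta$, and let $\Phi$
be the resulting homomorphism. Since $\Phi$ is unital and $M\neq0$, we have $N\neq0$.
By Lemma~\ref{lem:fitting}, $N=N_1\oplus\dots\oplus N_k$ with $k\geq1$ and each $N_j$
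indecomposable. Let $e_j\in\End(N)$ be the projection onto $N_j$.

The set $I=\{w\in\End(M):\eta_tw=0\}$ is a two-sided ideal containing the projection
onto $C$. Hence $w\mapsto w\oplus0$ induces a surjective ring homomorphism
$\End(A)\to\End(M)/I$. By Lemma~\ref{lem:fitting}, every element of $\End(M)/I$ is then
nilpotent or invertible, so this ring has no idempotents besides $0$ and $1$.

The classes of the $\Phi(e_j)$ in this ring are pairwise orthogonal idempotents, so at
most one of them is non-zero. After renumbering, $\Phi(e_j)\in I$ for all $j\geq2$. By
Lemma~\ref{lem:transfer}, $\eta_{t+4\delta}$ vanishes on $N_2\oplus\dots\oplus N_k$.
Thus $N$ is $\epsilon$-indecomposable.
\end{proof}

\section{Consequences}\label{sec:consequences}

\corgeneric*
\begin{proof}
The subset is open by Theorem~\ref{thm:open}. It contains the indecomposables, which
are dense by Theorem~\ref{thm:dense}.
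\end{proof}

We recall the definition of the presentation distances from \cite{BL21}. Consider pairs
of presentations of $M$ and $N$ that differ only in the degrees of their generators and
relations. Let $\hat d^{\,p}(M,N)$ be the infimum, over such pairs, of the
$\ell^p$-distance between the two lists of degrees. The \emph{$p$-presentation
distance} $d_I^p$ is the largest extended pseudometric bounded above by $\hat d^{\,p}$.
By \cite[Theorem~1.7(i)]{BL21}, $d_I^\infty=d_I$ on finitely presentable modules. Hence
$d_I\leq\hat d^{\,\infty}\leq\hat d^{\,p}$, and so $d_I\leq d_I^p$.

\corpres*
\begin{proof}
Openness follows from Theorem~\ref{thm:open} and the inequality $d_I\leq d_I^p$. For
density, fix a presentation of $M$ with $m\geq1$ generators, and run the construction
of Section~\ref{sec:proof-A} with any $\delta>0$ in place of $\epsilon$. In the
presentation of $N$, reassign degrees as follows:
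\[
  |g_i|=|g_i'|=|\rho_i|=a_i,\qquad |h_i|=|\sigma_i|=(x_i,b,z_i),\qquad
  |\tau|=(\bar x,b,\bar z).
\]
The result presents $M$: the relation $\sigma_i$ cancels $h_i$, after which $\rho_i$
cancels $g_i'$ and $\tau$ is redundant. We have changed $6m+1$ coordinates, each by at
most $\delta$. So $d_I^p(M,N)\leq(6m+1)\delta$, where $m$ does not depend on $\delta$.
\end{proof}

\appendix
\section{Proof of a standard result}\label{sec:appendix}

\lemfitting*
\begin{proof}
Let $M=\langle G\mid R\rangle$. A non-zero summand of $M$ is a quotient of $M$, so it
is non-zero in the degree of some generator. Thus a decomposition of $M$ has at most
$\sum_{g\in G}\dim M(|g|)$ non-zero summands. In a decomposition with as many non-zero
summands as possible, each of them is indecomposable.

Let $w$ be an endomorphism of an indecomposable summand $A$, and let $d\geq1$ be at
least the number of generators. Then $\dim A(x)\leq d$ for all $x$, so Fitting's
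decomposition of a linear operator, applied at every $x$, gives
$A=\ker w^d\oplus\im w^d$. Both terms are submodules, so one of them is zero.
Accordingly, $w$ is invertible or nilpotent.
\end{proof}

\end{document}
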